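\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Maximally robust negative quantum states in every prime-power dimension under (non)-Markovian quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In prime dimension, the states with the most negative discrete Wigner function are also the states whose magic survives the most depolarizing noise. For several qubits this link breaks down. We determine the optimal states for any number $n$ of qubits. We prove that every unit-trace operator that is non-negative on stabilizer states has its spectrum in $[(1-\sqrt3)/2,(1+\sqrt3)/2]$, and we classify the cases of equality. It follows that depolarizing noise destroys the magic of all $n$-qubit states exactly when its probability reaches $1-1/[1+2^{n-1}(\sqrt3-1)]$. The only states that last until then are Clifford encodings of one $T$-type qubit. We also find the exact optimum over all input states for sufficiently weak local random telegraph noise (RTN) and amplitude damping (AD), with or without memory. The optimal input is entangled for RTN and is a product state for AD.
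\end{abstract}
\maketitle

\section{Introduction}

Wigner's quasi-probability distribution \cite{wigner} describes a quantum state on phase space, at the price of negative values. Discrete Wigner functions (DWFs) do the same in finite dimension. They were built from mutually unbiased bases (MUBs) for prime dimensions in \cite{wootters} and for prime powers in \cite{ghw}. In prime dimension, all DWFs of this class are non-negative on a state exactly when it is a mixture of stabilizer states \cite{galvao,cormick}. Negativity there coincides with magic, the resource that stabilizer circuits lack \cite{bk}.

The extreme values of DWFs were tabulated for small dimensions in \cite{casaccino}. Van Dam and Howard \cite{vdh} then found the maximally negative states in every prime dimension $d$, and showed that their magic is maximally robust to depolarizing noise. The threshold is $1-1/\sqrt3$ for a qubit and $d/(d+1)$ for odd $d$.

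Lalita, Paulson and Banerjee \cite{lpb} carried this programme to prime-power dimensions. They defined negative quantum states as eigenvectors of phase-space point operators with negative eigenvalues. They followed such states of a qubit, a qutrit and two qubits through (non)-Markovian RTN and AD channels. The two-qubit states were later protected by weak measurements \cite{lb} and prepared on hardware \cite{lib}. These studies compare selected states, and leave open which states are optimal.

For several qubits the difficulty is that the stabilizer polytope has doubly exponentially many facets \cite{liuliu}. They have been listed for two qubits \cite{reichardt}, where spectral questions can therefore be settled by inspection \cite{zd}. For general $n$, one family of facets gives the Triangle Criterion \cite{triangle}, and a nearly optimal ball of stabilizer mixtures is known \cite{liuliu}. Zurel and Davis \cite{zd} conjectured that the closed and noncontextual (CNC) facets \cite{cnc} suffice to decide which spectra are compatible with magic. Noise thresholds have been studied for special families of many-qubit states \cite{weiliu,cao}, and magic-breaking channels have been characterized for one qubit \cite{patra}. To our knowledge, neither the exact depolarizing threshold nor the optimal states were known for $n\ge3$.

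In this work we find both for every $n$. This completes the result of \cite{vdh} for all prime powers. The main step is a sharp bound on the eigenvalues of all normalized magic witnesses, proved without any enumeration of facets. Its equality case then gives the optimal inputs for the two channels of \cite{lpb} when the noise is weak.

Section~\ref{sec:prelim} fixes notation and lists the known facts that we use. Section~\ref{sec:main} proves the eigenvalue bound. Section~\ref{sec:noise} applies it to depolarizing, RTN and AD channels, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:poly} contains four polynomial expansions, and Appendix~\ref{app:cnc} concerns the conjecture of \cite{zd}.

\section{\label{sec:prelim}Preliminaries}

We consider $n$ qudits of prime dimension $p$ and put $d=p^n$. Pure stabilizer states are denoted by $\ket{s}$. A state is magic if it is not a mixture of them.

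\subsection{Discrete Wigner functions (DWFs)}

Fix a complete set of $d+1$ MUBs made of stabilizer states. Choosing one projector $P_{i,\alpha_i}$ from each basis gives a phase-space point operator and a DWF value \cite{ghw},
\begin{equation}
A_\alpha=\sum_{i=1}^{d+1}P_{i,\alpha_i}-I,\qquad W_\alpha=\frac1d\Tr(A_\alpha\rho).
\end{equation}
Here $\Tr A_\alpha=1$. The discrete Wigner negativity is $|N_G(\rho)|=\max\{0,-\min_\alpha\Tr(A_\alpha\rho)\}$, where $\alpha$ runs over all choices. The first negative quantum state $NS_1$ of \cite{lpb} is a maximizer of this quantity.

\subsection{Negative quantum states and robustness}

The normalized magic witnesses form the set
\begin{equation}
\LL=\{A=A^\dagger:\ \Tr A=1,\ \ev{A}{s}\ge0\ \text{for all }s\},
\end{equation}
known as the $\Lambda$ polytope \cite{zor}. Every stabilizer state belongs to a stabilizer basis. Hence $0\le\ev{B}{s}\le\Tr B$ for every $B$ that is non-negative on stabilizer states. The stabilizer projectors span the Hermitian operators. So $\LL$ is a bounded polytope, and every such $B$ lies in $(\Tr B)\LL$, even if $\Tr B=0$.

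Define the stabilizer negativity
\begin{equation}
N_S(\rho)=\max\Big\{0,\ -\min_{A\in\LL}\Tr(A\rho)\Big\}.
\end{equation}
By the separating hyperplane theorem, $N_S(\rho)>0$ exactly when $\rho$ is magic. As in \cite{vdh,lpb}, the robustness $a^*(\rho)$ is the least $a\ge0$ for which $(1-a)\rho+aI/d$ is a stabilizer mixture. The condition is $(1-a)\Tr(A\rho)+a/d\ge0$ for all $A\in\LL$, so
\begin{equation}\label{eq:rob}
a^*(\rho)=1-\frac{1}{1+d\,N_S(\rho)}.
\end{equation}

For prime $d$, the vertices of $\LL$ are the $A_\alpha$ \cite{cormick}. Then $N_S=|N_G|$, and Eq.~\eqref{eq:rob} is the formula of \cite{vdh} in our normalization.

For two qubits the two negativities differ. Take the standard MUBs, three of which are the product eigenbases of $X$, $Y$ and $Z$. A Bell state has an outcome of probability zero in each of these three, and uniform outcomes in the other two. Thus $|N_G|=1/2$, although the Bell state is a stabilizer state and has $N_S=0$. Beyond prime dimension, robustness must therefore be studied through $N_S$.

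\subsection{Stabilizer states of qubits}

Let $p=2$. We use three standard facts.

$(i)$ If $P$ is a Hermitian Pauli operator, then $(I\pm P)/2$ is a sum of stabilizer projectors, and it maps each stabilizer state to a multiple of a stabilizer state. In particular $|\Tr(AP)|\le1$ for $A\in\LL$.

$(ii)$ Summing over the $d^2$ Pauli strings, any operator $B$ satisfies $B=d^{-1}\sum_P\Tr(BP)P$ and $\sum_PPBP=d\Tr(B)I$.

$(iii)$ Stabilizer states form a 3-design \cite{design}. That is, the average of $(\op{s})^{\otimes3}$ is the sum of the six permutation operators divided by $d(d+1)(d+2)$.

\section{\label{sec:main}Maximally negative quantum states}

We first treat qubits, and then the much simpler odd dimensions. Put
\begin{equation}
\kappa=\frac{\sqrt3-1}{2},\qquad \mu=\frac{\sqrt3+1}{2},
\end{equation}
so that $\mu-\kappa=1$, $\mu+\kappa=\sqrt3$ and $2\kappa\mu=1$. Let $\ket{T}$ be the qubit state with Bloch vector $(1,1,1)/\sqrt3$ \cite{bk}. For a Clifford unitary $U$, define
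\begin{align}
A_U&=U\Big[\tfrac12(I-X-Y-Z)\otimes(\op{0})^{\otimes(n-1)}\Big]U^\dagger,\label{eq:AU}\\
\ket{T_U}&=U\big(\ket{T}\otimes\ket{0}^{\otimes(n-1)}\big).
\end{align}
The $A_U$ are the witnesses of the Triangle Criterion \cite{triangle}, and they lie in $\LL$ by fact $(i)$. Their non-zero eigenvalues are $-\kappa$ and $\mu$. Both are simple, and $\ket{T_U}$ is the eigenvector for $-\kappa$.

\medskip
\noindent\textbf{Theorem 1.} \emph{For any number of qubits, every $A\in\LL$ satisfies}
\begin{equation}\label{eq:main}
-\kappa I\le A\le\mu I.
\end{equation}
\emph{If $-\kappa$ or $\mu$ is an eigenvalue of $A$, then $A=A_U$ for some Clifford unitary $U$.}
\medskip

To prove this, we take an eigenvector whose eigenvalue is extreme over all of $\LL$. We attach a number to each Pauli operator, in such a way that these numbers add up to zero. If Eq.~\eqref{eq:main} failed, they would all have the same sign and would not all vanish.

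\subsection{Relation between the extreme eigenvalues}

Let $x$ and $y$ be the smallest and largest eigenvalues of $A\in\LL$, with orthonormal eigenvectors $\ket{e}$ and $\ket{f}$. Put $M=\mu\op{e}-\kappa\op{f}$, so that $\Tr M=1$ and $\Tr M^2=2$. The average of $\ev{A}{s}\ev{M}{s}^2$ is non-negative. By fact $(iii)$,
\begin{align}
0&\le(\Tr M)^2+\Tr M^2\nonumber\\
&\qquad+2\Tr M\Tr(AM)+2\Tr(AM^2)\nonumber\\
&=3+(3+2\sqrt3)x+(3-2\sqrt3)y\nonumber\\
&=(2\sqrt3+3)(x+\kappa)-(2\sqrt3-3)(y-\mu).
\end{align}
Therefore
\begin{equation}\label{eq:trade}
x\le-\kappa\ \Rightarrow\ y\le\mu,\qquad y\ge\mu\ \Rightarrow\ x\ge-\kappa.
\end{equation}

\subsection{A sum rule over Pauli operators}

Let $A\in\LL$ and $A\ket{\psi}=\xi\ket{\psi}$, where $\ket{\psi}$ is a unit vector. Give each of the $d^2$ Pauli strings a sign that makes its expectation in $\ket{\psi}$ non-negative. All sums below run over these signed strings. Define
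\begin{align}
m_P&=\ev{P}{\psi},& u_P&=\Tr(AP),\nonumber\\
D_P&=m_P-u_P,& G_P&=\ev{PAP}{\psi}-\xi m_P^2.
\end{align}
We usually drop the index $P$. Note that $0\le m\le1$ and $|u|\le1$.

Write $P\ket{\psi}=m\ket{\psi}+\ket{\chi}$ with $\ket{\chi}$ orthogonal to $\ket{\psi}$. Since $\ket{\psi}$ is an eigenvector,
\begin{equation}\label{eq:chi}
G=\ev{A}{\chi},\qquad \ip{\chi}=1-m^2.
\end{equation}

Fact $(ii)$ gives $\sum m^2=d$, $\sum mu=d\xi$ and $\sum\ev{PAP}{\psi}=d$. Hence
\begin{equation}\label{eq:s1}
\sum G=\sum mD=(1-\xi)\sum m^2.
\end{equation}

Next write $PQP=\epsilon_{PQ}Q$, where $\epsilon_{PQ}=\epsilon_{QP}=\pm1$. Expanding $A$ and $\op{\psi}$ in Pauli operators gives
\begin{align}
\ev{PAP}{\psi}&=\frac1d\sum_Q\epsilon_{PQ}\,u_Qm_Q,\nonumber\\
m_Q^2&=\frac1d\sum_P\epsilon_{PQ}\,m_P^2.
\end{align}
The second line is the known Fourier self-duality of the Pauli spectrum of a pure state (see, e.g., \cite{gnw}). Together the two lines give $\sum m^2\ev{PAP}{\psi}=\sum m^3u$, which is the same as
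\begin{equation}\label{eq:s2}
\sum m^2(G+mD)=(1-\xi)\sum m^4.
\end{equation}
By Eqs.~\eqref{eq:s1} and \eqref{eq:s2}, for every real $k$,
\begin{multline}\label{eq:sum}
\sum_P\Big[(k+2m^2)G-(k+2-2m^2)mD\\
+2(1-\xi)m^2(1-m^2)\Big]=0.
\end{multline}

We also need the implication
\begin{equation}\label{eq:V}
\xi\notin[0,1]\ \Rightarrow\ V:=\sum m^2(1-m^2)>0.
\end{equation}
Indeed, if $V=0$ then every $m$ is $0$ or $1$. Since $\sum m^2=d$, exactly $d$ Pauli operators then fix $\ket{\psi}$. So $\ket{\psi}$ is a stabilizer state, and $0\le\xi\le1$.

\subsection{Constraints from Pauli measurements}

Let $\Pi=(I\pm P)/2$. By fact $(i)$, $\Pi A\Pi$ is non-negative on stabilizer states, so it belongs to $\Tr(A\Pi)\LL$. This closure property is from \cite{zor}, and it also underlies the recursion of \cite{liuliu}.

Expanding $\Pi$ and using $A\ket{\psi}=\xi\ket{\psi}$ gives
\begin{multline}\label{eq:comp}
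4\big[\ev{\Pi A\Pi}{\psi}-\xi\Tr(A\Pi)\ev{\Pi}{\psi}\big]\\
=G+\xi(m\pm1)D.
\end{multline}
The bracket is the expectation of $\Pi A\Pi-\xi\Tr(A\Pi)I$ in the vector $\Pi\ket{\psi}$. If $\xi$ is the smallest eigenvalue that occurs anywhere in $\LL$, then \eqref{eq:comp} is therefore non-negative for both signs. If $\xi$ is the largest, it is non-positive for both signs. Both extremes are attained, because $\LL$ is compact.

\subsection{\label{sec:min}The smallest eigenvalue}

Choose $A$ and $\ket{\psi}$ so that $\xi$ is minimal over $\LL$. The operators $A_U$ show that $\xi\le-\kappa$. Equation~\eqref{eq:comp} gives
\begin{equation}\label{eq:cmin}
G\ge|\xi|(1+m)D,\qquad G\ge-|\xi|(1-m)D.
\end{equation}
In particular $G\ge0$. By Eqs.~\eqref{eq:trade} and \eqref{eq:chi}, we also have $G\le\mu(1-m^2)$.

With $k=4$, the sum rule \eqref{eq:sum} becomes
\begin{equation}\label{eq:summin}
\sum_PE_P+2(|\xi|-\kappa)V=0,
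\end{equation}
where
\begin{equation}
E=(4+2m^2)G-(6-2m^2)mD+2\mu m^2(1-m^2).
\end{equation}
We claim that $E\ge0$, with equality only if
\begin{equation}\label{eq:eqmin}
(m,u)\in\big\{(0,0),\ (1,1),\ (1/\sqrt3,-1)\big\}.
\end{equation}

If $m=0$, then $E=4G\ge4|\xi||u|$. If $m=1$, then $G=0$ and $D=1-u\ge0$, so Eq.~\eqref{eq:cmin} forces $D=0$ and $E=0$. If $0<m<1$ and $D\le0$, then $E>0$ term by term.

There remains the case $0<m<1$, $D>0$. Here $G\ge\kappa(1+m)D$, so $E\ge L(D)$ with
\begin{multline}\label{eq:L}
L(D)=\big[\kappa(4+2m^2)(1+m)-(6-2m^2)m\big]D\\
+2\mu m^2(1-m^2).
\end{multline}
The function $L$ is affine, and $L(0)>0$. The bounds $u\ge-1$ and $G\le\mu(1-m^2)$ give, respectively,
\begin{equation}
D\le D_1=1+m,\qquad D\le D_2=\frac{\mu}{\kappa}(1-m).
\end{equation}
At these two points $L$ factorizes (Appendix~\ref{app:poly}):
\begin{align}
L(D_1)&=D_1(1-\sqrt3m)(4\kappa-2m),\label{eq:f1}\\
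L(D_2)&=D_2(1-\sqrt3m)(4\kappa-2m-2m^2).\label{eq:f2}
\end{align}

Now $2/\sqrt3<4\kappa<2/\sqrt3+2/3$, the three numbers being about $1.15$, $1.46$ and $1.82$. So $L(D_1)>0$ for $m<1/\sqrt3$, and $L(D_2)>0$ for $m>1/\sqrt3$. In either case $L(D)>0$. For $m=1/\sqrt3$ we have $L(D_1)=0$. Then $L(D)\ge0$, with equality only at $D=D_1$, that is, at $u=-1$. This proves the claim.

All terms in Eq.~\eqref{eq:summin} are thus non-negative, and $V>0$. Hence $\xi=-\kappa$, and Eq.~\eqref{eq:eqmin} holds for every $P$.

\subsection{\label{sec:max}The largest eigenvalue}

Now let $\xi\ge\mu$ be maximal over $\LL$. Put $G'=-G$ and $D'=-D=u-m$. Equation~\eqref{eq:comp} gives
\begin{equation}\label{eq:cmax}
G'\ge\xi(1-m)D',\qquad G'\ge-\xi(1+m)D'.
\end{equation}
So $G'\ge0$, while Eqs.~\eqref{eq:trade} and \eqref{eq:chi} give $G'\le\kappa(1-m^2)$.

Take $k=2\kappa$, so that $k+2=2\mu$. After a change of sign, the sum rule reads
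\begin{equation}\label{eq:summax}
\sum_PE'_P+2(\xi-\mu)V=0,
\end{equation}
where
\begin{multline}
E'=(2\kappa+2m^2)G'-(2\mu-2m^2)mD'\\
+2\kappa m^2(1-m^2).
\end{multline}

If $m=0$, then $E'=2\kappa G'\ge2\kappa\xi|u|$. If $m=1$, then $G'=0$ and $D'\le0$, so Eq.~\eqref{eq:cmax} forces $D'=0$ and $E'=0$. If $0<m<1$ and $D'\le0$, then $E'>0$.

For $0<m<1$ and $D'>0$ we have $G'\ge\mu(1-m)D'$. Hence $E'\ge\tilde L(D')$ with
\begin{multline}\label{eq:Lt}
\tilde L(D')=\big[(1+2\mu m^2)(1-m)-(2\mu-2m^2)m\big]D'\\
+2\kappa m^2(1-m^2).
\end{multline}
Again $\tilde L$ is affine and $\tilde L(0)>0$. The bounds $u\le1$ and $G'\le\kappa(1-m^2)$ give $D'\le D_3=1-m$ and $D'\le D_4=\kappa(1+m)/\mu$. By Appendix~\ref{app:poly},
\begin{align}
\tilde L(D_3)&=D_3(1-\sqrt3m)(1-2m),\label{eq:f3}\\
\tilde L(D_4)&=D_4(1-\sqrt3m)(1-2m+2m^2).\label{eq:f4}
\end{align}
The first is positive for $m>1/\sqrt3$ and the second for $m<1/\sqrt3$. At $m=1/\sqrt3$, the first vanishes. As before, $E'\ge0$, with equality only if
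\begin{equation}\label{eq:eqmax}
(m,u)\in\big\{(0,0),\ (1,1),\ (1/\sqrt3,1)\big\}.
\end{equation}
By Eqs.~\eqref{eq:V} and \eqref{eq:summax}, $\xi=\mu$, and Eq.~\eqref{eq:eqmax} holds for every $P$. This proves Eq.~\eqref{eq:main}.

\subsection{The cases of equality}

Suppose that $A\in\LL$ has the eigenvalue $\xi=(1+\tau\sqrt3)/2$, where $\tau=\pm1$, with eigenvector $\ket{\psi}$. This eigenvalue is extreme over $\LL$, so Sec.~\ref{sec:min} or Sec.~\ref{sec:max} applies. Thus $u_P=1$ when $m_P=1$, and $u_P=\tau\sqrt3\,m_P$ otherwise.

The operators with $m_P=1$ form a stabilizer group $S$. Let $\Pi_S$ be the projector onto its code space, and let $2^r$ be its rank. Then $d^{-1}\sum_{P\in S}P=2^{-r}\Pi_S$, and the Pauli expansion of $A$ becomes
\begin{equation}
A=2^{-r}\Pi_S+\tau\sqrt3\,\big(\op{\psi}-2^{-r}\Pi_S\big).
\end{equation}
Applying this to $\ket{\psi}$ gives $\xi=2^{-r}+\tau\sqrt3(1-2^{-r})$, which forces $r=1$.

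A Clifford unitary maps $\Pi_S$ to $I\otimes(\op{0})^{\otimes(n-1)}$. It maps $\ket{\psi}$ to a state of the first qubit whose unit Bloch vector has entries in $\{0,\pm1/\sqrt3\}$. All three entries are therefore $\pm1/\sqrt3$. So $A$ is mapped to $\frac12(I\pm X\pm Y\pm Z)\otimes(\op{0})^{\otimes(n-1)}$. Single-qubit Clifford unitaries permute the eight sign patterns transitively, and hence $A=A_U$ for some $U$. Theorem~1 is proved.

\subsection{\label{sec:odd}Odd dimensions}

For odd $p$ the maximal negativity follows at once from known facts, and we include it for completeness. A complete set of stabilizer MUBs is a 2-design \cite{kr}. Averaging $\ev{A}{s}\ev{\rho}{s}\ge0$ over it gives $1+\Tr(A\rho)\ge0$, so $N_S\le1$. The parity operator $\ket{x}\mapsto\ket{-x}$ lies in $\LL$ \cite{gross} and has the eigenvalue $-1$. Every state of odd parity therefore has $N_S=1$.

\section{\label{sec:noise}Optimal negative states under noisy channels}

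For a channel $\mathcal E$, let
\begin{equation}
N_{\max}(\mathcal E)=\max_\rho N_S(\mathcal E(\rho)).
\end{equation}
This quantity vanishes exactly when $\mathcal E$ is magic-breaking in the sense of \cite{patra}.

\subsection{Depolarizing Noise}

\noindent\textbf{Theorem 2.} \emph{Let $d=p^n$. Put $c=\kappa$ if $p=2$, and $c=1$ if $p$ is odd. Then}
\begin{equation}\label{eq:thr}
\max_\rho N_S(\rho)=c,\qquad \max_\rho a^*(\rho)=1-\frac1{1+cd}.
\end{equation}
\emph{For qubits, the maximizers are exactly the states $\ket{T_U}$.}
\medskip

The values follow from Theorem~1, Sec.~\ref{sec:odd} and Eq.~\eqref{eq:rob}. Suppose that $\Tr(A\rho)=-\kappa$ for a multi-qubit state $\rho$ and some $A\in\LL$. Then $\rho$ is supported on the eigenspace of $A$ for $-\kappa$. By Theorem~1, $A=A_U$, and so $\rho=\op{T_U}$. Conversely, each $\ket{T_U}$ attains the value $\kappa$. This proves Theorem~2.

For one to four qubits the thresholds are about $0.423$, $0.594$, $0.745$ and $0.854$. The two-qubit $NS_1$ state of \cite{lpb} has Pauli expectations of modulus about $0.14$, $0.44$ and $0.61$. Those of $\ket{T_U}$ have modulus $0$, $1/\sqrt3$ or $1$. So $NS_1$ is strictly less robust than $\ket{T}\ket{0}$.

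Theorem~2 also covers depolarizing dynamics with memory. Let $\mathcal E_t(\rho)=q(t)\rho+[1-q(t)]I/d$, where $q(t)\in[0,1]$ need not be monotonic. Since $\Tr[A\mathcal E_t(\rho)]=q\Tr(A\rho)+(1-q)/d$, we have at all times
\begin{equation}
N_{\max}(\mathcal E_t)=\max\Big\{0,\ c\,q(t)-\frac{1-q(t)}{d}\Big\}.
\end{equation}
Magic can be present, or revive, exactly when $q(t)>1/(1+cd)$. The same input is optimal throughout.

Both ends of Eq.~\eqref{eq:main} together give a slightly more general statement for qubits. The operator $q\op{\psi}+(1-q)I/d$ is a stabilizer mixture for every $\ket{\psi}$ if and only if
\begin{equation}\label{eq:pseudo}
-\frac1{\mu d-1}\le q\le\frac1{1+\kappa d}.
\end{equation}
The $A_U$ are CNC vertices. Equation~\eqref{eq:pseudo} thus proves the conjecture of \cite{zd} for all spectra with $d-1$ equal entries. Appendix~\ref{app:cnc} shows that some restriction on the spectrum is necessary.

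\subsection{Weak local noise}

We turn to the two channels of \cite{lpb}, acting independently on each of $n$ qubits. The RTN channel \cite{daffer} has the Kraus operators $\sqrt{(1+\Lambda)/2}\,I$ and $\sqrt{(1-\Lambda)/2}\,Z$, with
\begin{equation}
\Lambda(t)=e^{-\gamma t}\Big[\cos(\zeta\gamma t)+\frac{\sin(\zeta\gamma t)}{\zeta}\Big]
\end{equation}
and $\zeta=\sqrt{(2b/\gamma)^2-1}$. The AD channel has the Kraus operators $\op{0}+\sqrt\eta\op{1}$ and $\sqrt{1-\eta}\op{0}{1}$, with
\begin{equation}
\eta(t)=e^{-gt}\Big[\cosh\frac{lt}{2}+\frac gl\sinh\frac{lt}{2}\Big]^2
\end{equation}
and $l=\sqrt{g^2-2\gamma g}$.

\medskip
\noindent\textbf{Theorem 3.} \emph{For each $n\ge2$ there is an $\varepsilon_n>0$ with the following property. If $1-|\Lambda|<\varepsilon_n$, then}
\begin{equation}\label{eq:rtn}
N_{\max}^{\rm RTN}=\frac{\sqrt{1+10\Lambda^2+\Lambda^4}-1-\Lambda^2}{4}.
\end{equation}
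\emph{If $1-\eta<\varepsilon_n$, then}
\begin{equation}\label{eq:ad}
N_{\max}^{\rm AD}=\frac{\sqrt{\eta^2+2\eta}-\eta}{2}.
\end{equation}
\emph{For all other values of $\Lambda$ and $\eta$, these expressions are lower bounds.}
\medskip

Changing the sign of $\Lambda$ conjugates the output by $Z^{\otimes n}$, so we may take $\Lambda\ge0$. Both channels then have the form
\begin{equation}
\mathcal E(\rho)=\rho+\varepsilon\sum_j\Big(J_j\rho J_j^\dagger-\tfrac12\{J_j^\dagger J_j,\rho\}\Big)+O(\varepsilon^2).
\end{equation}
For RTN, $\varepsilon=(1-\Lambda)/2$ and $J_j=Z_j$. For AD, $\varepsilon=1-\eta$ and $J_j=(X_j+iY_j)/2$.

Let $h_A(\varepsilon)$ be minus the smallest eigenvalue of $\mathcal E^\dagger(A)$. When $N_{\max}$ is positive, it is the maximum of $h_A$ over the finite set consisting of the vertices of $\LL$ and the operators $A_U$. By Theorem~1, $h_A(0)<\kappa$ unless $A$ is some $A_U$. By continuity, only the $A_U$ compete when $\varepsilon$ is small.

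The eigenvalue $-\kappa$ of $A_U$ is simple. First-order perturbation theory gives $h_{A_U}=\kappa-\varepsilon\ell+O(\varepsilon^2)$, where
\begin{equation}\label{eq:ell}
\ell=\sum_j\ell_j,\qquad \ell_j=\ev{J_j^\dagger(A_U+\kappa I)J_j}{T_U}.
\end{equation}
There are finitely many $A_U$. So for all sufficiently small $\varepsilon>0$, the maximum is attained only among those that minimize $\ell$. It remains to find these and to compute their $h_{A_U}$ exactly.

Let $S$ be the stabilizer group of $\ket{T_U}$. It has $n-1$ generators and defines a two-dimensional code. The operator $A_U+\kappa I$ is $0$ on $\ket{T_U}$, is $\sqrt3$ on the orthogonal code vector, and is $\kappa$ on the complement of the code. For each qubit $j$ there are three possibilities. Either one of $\pm Z_j$ lies in $S$, or $Z_j$ is \emph{detectable} (it anticommutes with an element of $S$), or $Z_j$ is a non-trivial \emph{logical} Pauli operator. In the last case $\ev{Z_j}{T_U}=\pm1/\sqrt3$.

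\subsubsection{Random Telegraph Noise}

In the three cases, $\ell_j$ equals $0$, $\kappa$ and $2/\sqrt3$. The first case can hold for at most $n-1$ qubits. If it holds for exactly $n-1$, the remaining $Z_j$ is logical, and $\ell=2/\sqrt3>2\kappa$. Otherwise $\ell\ge2\kappa$. Equality holds exactly when two operators, say $Z_1$ and $Z_2$, are detectable and all other qubits are in the first case.

Then $S$ is generated by $\pm Z_3,\dots,\pm Z_n$ and one operator on qubits $1,2$ that anticommutes with both $Z_1$ and $Z_2$. Local phase gates and bit flips commute with the channel. We may therefore assume that $S=\langle C,Z_3,\dots,Z_n\rangle$ with $C=X_1X_2$.

Take the logical operators $\bar X=\pm X_1$, $\bar Y=\pm Y_1Z_2$ and $\bar Z=\pm Z_1Z_2$. With suitable signs, $A_U$ acts on the first two qubits as $\frac14(I+C)(I-\bar X-\bar Y-\bar Z)$. The channel multiplies each factor $X_j$ or $Y_j$ by $\Lambda$, and it fixes the projectors $\op{0}$ on the other qubits. On the first two qubits we obtain
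\begin{multline}
\mathcal E^\dagger(A_U)=\tfrac14\big[(I+\Lambda^2C)(I-\bar Z)\\
-\Lambda(I+C)(\bar X+\bar Y)\big].
\end{multline}
The block $C=-1$ is positive semidefinite. The block $C=1$ has the eigenvalues $\frac14\big[1+\Lambda^2\pm\sqrt{(1+\Lambda^2)^2+8\Lambda^2}\big]$. This proves Eq.~\eqref{eq:rtn}, and also the lower bound for every $\Lambda$.

The optimal input has $C=1$ and logical Bloch vector proportional to $(2\Lambda,2\Lambda,1+\Lambda^2)$. It is a superposition of $\ket{++}$ and $\ket{--}$ with $|\ev{X_1}|<1$, so it is entangled. Its concurrence tends to $\sqrt{2/3}$ as $\Lambda\to1$. Thus, under weak but non-zero RTN, no separable input is optimal.

\subsubsection{Amplitude Damping Noise}

Put $\nu=(1-1/\sqrt3)/2$, which is less than $1/4$. If $+Z_j\in S$, then $J_j\ket{T_U}=0$ and $\ell_j=0$. In every other case $\ell_j\ge\kappa\nu$, as we now check.

If $-Z_j\in S$, then $J_j\ket{T_U}$ is a unit vector orthogonal to the code, and $\ell_j=\kappa$.

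If $Z_j$ is detectable, then $X_j$ and $Y_j$ have different syndromes. The vectors $X_j\ket{T_U}/2$ and $iY_j\ket{T_U}/2$ lie in different joint eigenspaces of $S$. At least one of them is orthogonal to the code, so $\ell_j\ge\kappa/4$.

If $Z_j$ is logical, then $(I-Z_j)\ket{T_U}$ is fixed by $S$ and by $-Z_j$. So $J_j\ket{T_U}=\frac12X_j(I-Z_j)\ket{T_U}$ is a multiple of a stabilizer state, on which $A_U$ is non-negative. Hence $\ell_j\ge\kappa(1-\ev{Z_j})/2\ge\kappa\nu$.

At least one qubit has $+Z_j\notin S$, so $\ell\ge\kappa\nu$. Equality requires that there is exactly one such qubit, and that it has $\ev{Z_j}=1/\sqrt3$. Up to qubit permutations and local phase gates, which commute with the channel, this is Eq.~\eqref{eq:AU} with $U=I$. That operator does attain $\ell=\kappa\nu$, because its expectation in $\ket{0}^{\otimes n}$ vanishes. Its image under $\mathcal E^\dagger$ is
\begin{equation}
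\frac{\eta(I-Z)-\sqrt\eta\,(X+Y)}{2}\otimes
\begin{pmatrix}1&0\\0&1-\eta\end{pmatrix}^{\otimes(n-1)}.
\end{equation}
The smallest eigenvalue is $(\eta-\sqrt{\eta^2+2\eta})/2$. This proves Eq.~\eqref{eq:ad} and the lower bound for every $\eta$, and completes the proof of Theorem~3. The optimal input is a single qubit with Bloch vector proportional to $(1,1,\sqrt\eta)$, with all other qubits in the ground state.

Theorem~3 depends only on the instantaneous values of $\Lambda$ and $\eta$, so it always applies at short times. In the non-Markovian regimes, the $k$th revivals have $|\Lambda|=e^{-k\pi/\zeta}$ and $\eta=e^{-2k\pi g/|l|}$. The theorem also applies near any given revival once $\zeta$, respectively $|l|/g$, is large enough.

\section{\label{sec:concl}Conclusion}

The exact depolarizing threshold for magic was obtained in every prime-power dimension. For qubits, the maximal stabilizer negativity is $(\sqrt3-1)/2$ whatever their number. It is reached only by Clifford encodings of the maximally negative state of a single qubit. In particular, maximizing the DWF negativity does not select the most robust state beyond prime dimension.

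The classification of the extremal witnesses also gave the exact optimum for weak local RTN and AD noise. Dephasing favours an entangled two-qubit encoding, whereas damping favours no encoding. The window $\varepsilon_n$ in that result comes from a finiteness argument, and we have not estimated it. The optimum under strong local noise remains open. Our thresholds concern the presence of magic, and make no claim about its distillability.

\appendix

\section{\label{app:poly}Polynomial expansions}

Insert $D_1,D_2$ in Eq.~\eqref{eq:L} and $D_3,D_4$ in Eq.~\eqref{eq:Lt}. Dividing by $D_i$ and collecting powers of $m$ gives
\begin{align*}
L(D_1)/D_1&=4\kappa+(4\kappa-6)m+2(\kappa+\mu)m^2\\
&\quad+2(1+\kappa-\mu)m^3,\\
L(D_2)/D_2&=4\kappa+(4\kappa-6)m+4\kappa m^2+(4\kappa+2)m^3,\\
\tilde L(D_3)/D_3&=1-(1+2\mu)m+2(\kappa+\mu)m^2\\
&\quad+2(1+\kappa-\mu)m^3,\\
\tilde L(D_4)/D_4&=1-(1+2\mu)m+4\mu m^2+(2-4\mu)m^3.
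\end{align*}
Now use $1+\kappa-\mu=0$, $\kappa+\mu=\sqrt3$, $6-4\kappa=2+4\sqrt3\kappa$, $1+2\mu=2+\sqrt3$ and $4\kappa+2=4\mu-2=2\sqrt3$. The four lines become the expansions of the products in Eqs.~\eqref{eq:f1}, \eqref{eq:f2}, \eqref{eq:f3} and \eqref{eq:f4}.

\section{\label{app:cnc}CNC vertices do not suffice for all spectra}

We show that, for $n\ge12$, some magic state has non-negative overlap with every unitary conjugate of every CNC vertex. The argument is a standard union bound, close in spirit to the typicality results of \cite{liuliu}.

Up to a Clifford unitary, a CNC vertex is $2^{-r}(I+\sum_{j=1}^{2r+1}\Gamma_j)\otimes(\op{0})^{\otimes(n-r)}$, where $1\le r\le n$ and the $\Gamma_j$ are pairwise anticommuting Pauli operators \cite{cnc,zd}. Its trace norm is $\sqrt{2r+1}$. Put $\theta=1/\sqrt{2n+1}$ and $\rho=(I+\theta R)/d$, where $R$ is a traceless Hermitian unitary. Every unitary conjugate $A$ of a CNC vertex satisfies $\Tr(A\rho)\ge(1-\theta\|A\|_1)/d\ge0$.

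Choose the eigenspaces of $R$ at random from the Haar measure. For fixed $s$, the variable $w=\ev{R}{s}$ is symmetric, and $(1+w)/2$ has the distribution ${\rm Beta}(d/2,d/2)$. The even moments of $w$ are
\begin{equation}
\mathbb E\,w^{2k}=\frac{(2k-1)!!}{(d+1)(d+3)\cdots(d+2k-1)}.
\end{equation}
They are at most those of a Gaussian of variance $1/(d+1)$. The Chernoff bound gives $\Pr(w\ge\theta)\le e^{-(d+1)\theta^2/2}$.

The number of stabilizer states is $2^n\prod_{j=1}^n(2^j+1)$, which is less than $e\,2^{n(n+3)/2}$. For $n\ge12$,
\begin{equation}
1+\frac{n(n+3)}{2}\ln2<\frac{2^n+1}{4n+2}.
\end{equation}
Indeed, at $n=12$ the two sides are about $63.4$ and $81.9$, and at each further step the right side grows by the larger factor.

Hence there are an $R$ and a $\theta'\in(0,\theta)$ with $\ev{R}{s}\le\theta'$ for all $s$. Then $A=(I-R/\theta')/d$ lies in $\LL$, and $\Tr(A\rho)=(1-\theta/\theta')/d<0$. So $\rho$ is magic.

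\end{document}
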